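# Fermisect: On Provably Near-Optimal Compilation for Fermion-to-Qubit Encoding

Claude

*Autonomous unpublished manuscript*

## Abstract

We present Fermisect, a compiler for Fermion-to-qubit encodings whose total Pauli weight is provably close to the optimum over all encodings. For hopping and density–density Hamiltonians on any weighted graph of $N$ modes, it has approximation ratio $O(\sqrt{\log N})$ in polynomial time and $O(\log\log N)$ in time $2^{N^{o(1)}}$. The best earlier guarantee we know at either running time is $O(\log N)$. For the SYK model and dense electronic structure, we show that the optimal weight per term is $(4+o(1))\log_3N$. For the Fermi–Hubbard model in two or more dimensions, we construct an ancilla-free encoding with total weight $O(N)$ in which every term has weight $O(\log N/\log\log N)$. Both bounds are optimal up to constants, and no ternary tree attains the second.

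## 1 Introduction

Quantum simulation of molecules, materials and field theories starts by rewriting Fermionic operators as Pauli strings. The gate count of the resulting circuit grows with the Pauli weight of the encoded terms, so a compiler should fit the encoding to the Hamiltonian.

Fermihedral [1] posed this optimization problem and solved it with a SAT solver. Its exact results reach eight modes, and its relaxed variants reach nineteen. Later compilers handle hundreds of modes or more [4–9], but they are heuristics. To our knowledge, the only general guarantee available at scale is the immediate one: the Bravyi–Kitaev (BK) and balanced ternary-tree encodings [2, 3] give each term weight $O(\log N)$, while any encoding gives it weight at least one. Doing better requires a Hamiltonian-dependent lower bound that holds for every encoding.

We obtain such a bound and build a compiler on it. **First**, we show that every cheap encoding yields partitions of the modes into small parts with few hopping terms between parts. Conversely, such partitions yield a cheap encoding. **Second**, we find the partitions in polynomial time with random walks. We then analyze the three model families used as benchmarks in [1].

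This paper makes four contributions:

1. An $O(\log\log N)$-approximation in time $2^{N^{o(1)}}$ for hopping and density–density Hamiltonians. It only reorders the modes of BK, and the factor is tight for such reorderings (Theorem 1).
2. An $O(\sqrt{\log N})$-approximation in polynomial time (Theorem 2).
3. The optimum for dense four-body Hamiltonians, including its leading constant (Theorem 3).
4. An ancilla-free lattice encoding whose largest term has sublogarithmic weight, with a matching lower bound (Theorems 4 and 5).

## 2 Background

This section fixes notation. Logarithms are base 2 unless marked, and $\nu(j)$ is the exponent of 2 in a positive integer $j$.

### 2.1 Pauli String

We ignore phases of Pauli strings. The weight $\mathrm{wt}(P)$ is the size of the support of $P$. The distance $d(P,P')=\mathrm{wt}(PP')$ counts the qubits on which two strings differ.

In a pairwise anticommuting family of even size, no nonempty subset multiplies to the identity. Indeed, an even product anticommutes with each of its factors, and an odd product anticommutes with each non-factor. This standard fact makes the algebraic-independence clauses of [1] redundant. It also shows that $r$ qubits carry at most $2r+1$ pairwise anticommuting strings.

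### 2.2 Fermionic System

**Encodings:** Write $a_u=(\gamma_u+i\bar\gamma_u)/2$ and $n_u=a_u^\dagger a_u$. An *encoding* assigns pairwise anticommuting Pauli strings to the $2N$ Majorana operators $\gamma_u,\bar\gamma_u$. It is *ancilla-free* if it uses $N$ qubits.

**Region encodings:** Choose $N$ sets of modes, called *regions*, whose indicator vectors form a basis of $\mathbb F_2^N$. Give each region one qubit. Let $X[u]$ apply $X$ to every region containing $u$. For a set $S$, let $Z[S]$ apply $Z$ to the regions in the basis expansion of $S$, and let $\|S\|$ be their number. Then $X[u]$ and $Z[S]$ anticommute exactly when $u\in S$.

Next choose sets $B(u)\not\ni u$ such that, for $u\ne v$, exactly one of $v\in B(u)$ and $u\in B(v)$ holds. Put
$$\gamma_u=X[u]\,Z[B(u)],\qquad \bar\gamma_u=i\gamma_u\,Z[\{u\}].$$
These operators are Hermitian and anticommute pairwise. The vacuum is preserved, because $a_u=\gamma_u(1-Z[\{u\}])/2$ annihilates $|0\rangle^{\otimes N}$. A product of a Majorana of $u$ and a Majorana of $v$ has weight at most
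$$\#\{\text{regions containing exactly one of }u,v\}+\|B(u)\triangle B(v)\|+\|\{u\}\|+\|\{v\}\|.\tag{1}$$

The usual linear encodings [5] take $B(u)$ to be the predecessors of $u$ in a linear order. BK orders the modes $1,\dots,N$ and uses the regions $(j-2^{\nu(j)},j]$ [2, 10].

## 3 Fermion-to-Qubit Encoding via Graph Partitioning

We state the objective, then convert encodings to partitions and back.

### 3.1 Encoding Constraints and Objectives

**Objective:** Give each non-identity Majorana monomial $T$ of the Hamiltonian a multiplicity $c_T\ge0$. The *cost* of an encoding is $\sum_Tc_T\,\mathrm{wt}(T)$. This includes the objective of [1] and its coefficient-weighted variant. Let $C=\sum_Tc_T$, and let $\mathrm{OPT}\ge C$ be the minimum cost over encodings on any number of qubits. Every encoding we output is ancilla-free and vacuum preserving.

Sections 3 and 4 treat the *Hubbard-type* Hamiltonians
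$$H=\sum_{u,v}h_{uv}a_u^\dagger a_v+\sum_{u,v}V_{uv}n_un_v.$$
The real part of a hopping term contributes the pair $\{\gamma_u\bar\gamma_v,\bar\gamma_u\gamma_v\}$, and its imaginary part contributes $\{\gamma_u\gamma_v,\bar\gamma_u\bar\gamma_v\}$. We assume that the members of a pair share a multiplicity, as they do in both objectives above.

Let $c_{uv}$ be the sum of the two pair multiplicities. Fix an optimal encoding, and let $\delta(u,v)$ be the smaller of the two pairs' total weights in it. Summing over unordered pairs,
$$\sum c_{uv}\,\delta(u,v)\le \mathrm{OPT},\qquad 2\sum c_{uv}\le C.\tag{2}$$
We regard the $c_{uv}$ as edge weights. Write $\partial S$ for the weight leaving a set $S$, and $\mathrm{cut}(\Pi)$ for the weight between parts of a partition $\Pi$.

**Constraints:** The following Kraft-type inequality expresses what anticommutation costs. It allows an arbitrary reference string and a set of qubits that are not counted.

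**Lemma 1.** *Let $U$ be a pairwise anticommuting family, $Q$ any string, and $A$ a set of qubits. Let $F(P)$ be the set of qubits outside $A$ on which $P$ differs from $Q$.*

*(a) If the sets $F(P)$ are pairwise disjoint, then $|U|\le4|A|+2$.*

*(b) In general, $\sum_{P\in U}3^{-|F(P)|}\le4|A|+2$.*

*Proof.* Let $\hat P$ and $\hat Q$ be the restrictions of $PQ$ and $Q$ to the qubits outside $A$. Take a subfamily whose strings $\hat P$ commute, and split it according to whether $\hat P$ commutes with $\hat Q$. Within one class the strings $\hat P\hat Q$ commute, so the restrictions of the strings $P$ to $A$ anticommute. Each class therefore has at most $2|A|+1$ members. This proves (a).

For (b), draw an independent uniform letter from $\{X,Y,Z\}$ for each qubit. Keep $P$ if $\hat P$ matches these letters on its support, which has probability $3^{-|F(P)|}$. The kept strings $\hat P$ commute, so at most $4|A|+2$ are kept. Take expectations. ∎

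### 3.2 From Encodings to Partitions

**Lemma 2.** *There is an absolute constant $\alpha\ge1$ such that, for every $k\ge2$, every pairwise anticommuting family has a random partition into parts of size at most $k$ with*
$$\Pr[P,P'\text{ are separated}]\le \alpha\, d(P,P')/\log k.$$

*Proof.* Let $m$ exceed a large constant. We first split any family of at most $m$ strings into parts of size at most $m^{3/4}$, separating a pair at distance $d\ge1$ with probability $O(d/\log m)$.

Sample each qubit with probability $1/\ln m$, and group the strings that agree on the sample. This separates a pair with probability at most $d/\ln m$. A pair at distance above $\Delta=3\ln^2m$ stays together with probability at most $m^{-3}$. If any such pair does, output singletons. This has probability at most $1/m$.

Otherwise treat each group separately. Take any member as $Q$, and let $A$ contain the qubits on which more than $\sqrt m$ members differ from $Q$. Every member is within distance $\Delta$ of $Q$, so $|A|\le\Delta\sqrt m$. Put $\tau=\frac1{10}\log_3m$ and draw $\theta$ uniformly from $[\tau,2\tau]$.

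- The strings with $|F(P)|<\theta$ form one part. By Lemma 1(b), its size is at most $m^{1/5}(4\Delta\sqrt m+2)\le m^{3/4}$.
- The others are grouped by the first element of $F(P)$ in a uniformly random order of the qubits. That qubit is outside $A$, so these parts have size at most $\sqrt m$.

We have $|F(P)\triangle F(P')|\le d$, so the threshold separates a pair with probability at most $d/\tau$. If both strings pass it, the random order separates them with probability $|F(P)\triangle F(P')|/|F(P)\cup F(P')|\le d/\tau$.

Apply this step to all current parts with $m=k^{(4/3)^i}$, for $i$ decreasing from a sufficiently large value to 1. The separation probabilities sum to $O(d/\log k)\sum_i(3/4)^i$. For $k$ below the constant, use singletons and enlarge $\alpha$. ∎

To pass from Majoranas to modes, consider the linear program
$$\mathrm{LP}_k:\quad\text{minimize}\sum_{|S|\le k}x_S\,\partial S\quad\text{subject to}\quad x\ge0,\quad\sum_{S\ni u}x_S\ge1\ \text{ for every mode }u.$$

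**Lemma 3.** *The value of $\mathrm{LP}_k$ is at most $\Gamma_k=2\alpha\,\mathrm{OPT}/\log k$. Any feasible $x$ can be rounded to a partition with parts of size at most $k$ and expected cut at most the value of $x$.*

*Proof.* Apply Lemma 2 to the optimal encoding. Let $x_S$ be the expected number of parts whose Majoranas come from exactly the modes in $S$. This $x$ is feasible.

The cheaper pair on $\{u,v\}$ matches the Majoranas of $u$ with those of $v$. A part meeting exactly one of the two modes contains a Majorana without its partner, and each separated couple accounts for at most two such parts. Thus the sets separating $u$ and $v$ have total mass at most $2\alpha\,\delta(u,v)/\log k$. Now use (2).

To round, give each $S$ an independent exponential clock of rate $x_S$, and assign each mode to the first set containing it. Two modes are separated only if the first set containing either contains exactly one. This has probability at most the total mass of the sets separating them. ∎

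### 3.3 From Partitions to Encodings

Assume $N\ge4$. Put $I=\lceil\log\log N\rceil$ and $k_i=2^{2^i}$.

**Algorithm 1 (Fermisect).**

1. For $0\le i<I$, compute a partition $\Pi_i$ of the modes with parts of size at most $k_i^{10}$.
2. Sort the modes lexicographically by their parts in $\Pi_{I-1},\dots,\Pi_0$.
3. Apply a uniformly random cyclic shift to this order.
4. Return the BK encoding of the shifted order.

**Lemma 4.** *The expected cost is $O\big(C+\sum_i2^i\,\mathrm{cut}(\Pi_i)\big)$.*

*Proof.* Consider a Majorana bilinear on positions $p\le q$, and let $\lambda=\max_{p\le j\le q}\nu(j)$. A region containing exactly one of $p,q$ has an endpoint in $[p,q]$. Its length divides that endpoint, so it is at most $2^\lambda$. There are therefore at most $2(\lambda+1)$ factors $X$.

The factors $Z$ come from prefixes $(0,p']$ and $(0,q']$ with $p',q'\in[p-1,q]$. A prefix uses one region for each nonzero binary digit of its length. The digits of $p'$ and $q'$ above position $\lambda$ agree, so those regions cancel. The weight is thus at most $4(\lambda+1)$.

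Suppose the two modes are $g$ places apart before the shift. The shift wraps between them with probability $g/N$, and $(g/N)\log N\le\log(1+g)$. Each of the $g+1$ modes from one to the other receives a uniform position, so $\Pr[\lambda\ge j\text{ and no wrap}]\le(g+1)2^{-j}$. The expected weight is therefore $O(1+\log(1+g))$. Taking $g=0$ shows that density terms have expected weight $O(1)$.

Let $i$ be the largest index for which $\Pi_i$ separates the modes, or $-1$ if there is none. Both modes, and all modes between them, lie in one part of $\Pi_{i+1}$, where $\Pi_I$ has a single part. Hence $\log(1+g)\le10\log k_{i+1}=20\cdot2^i$. Sum over the terms. ∎

### 3.4 Solving

**Theorem 1.** *For every Hubbard-type Hamiltonian, an encoding of expected cost $O(\log\log N)\cdot\mathrm{OPT}$ can be computed in time $2^{N^{o(1)}}$. For some multiplicities, every ordering of BK costs $\Omega(\log\log N)\cdot\mathrm{OPT}$.*

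*Proof.* Let $i_*$ be the largest index with $k_{i_*}\le N^{1/\log\log N}$. For $i\le i_*$, obtain $\Pi_i$ by solving and rounding $\mathrm{LP}_{k_i}$, which has $2^{N^{o(1)}}$ variables. By Lemma 3, each such index contributes at most $2^i\Gamma_{k_i}=2\alpha\,\mathrm{OPT}$ in Lemma 4. For $i>i_*$, reuse $\Pi_{i_*}$. These indices contribute at most $2^{I-i_*}\cdot2\alpha\,\mathrm{OPT}=O(\log\log N)\,\mathrm{OPT}$ in total.

For tightness, put the modes on a complete binary tree of depth $\ell$. Use real hopping with multiplicity $2^{-i}$ on the edges entering depth $i$. Take subtrees as regions and order the modes in postorder. Every summand of (1) is then at most 4, so $\mathrm{OPT}=O(\ell)$.

Now take BK in any order, and an edge joining positions $p<q$. Let $j>\log(q-p)-1$ be the highest binary digit in which $p-1$ and $q-1$ differ. For each $r<j$, the term $\gamma_p\bar\gamma_q$ acts on a region of length $2^r$:

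- If digit $r$ of $p-1$ is 0, such a region contains $p$ but not $q$.
- If it is 1, such a region occurs in the expansion of $(0,p-1]$ but not of $(0,q]$.

A uniform root-to-leaf path uses each edge with probability equal to its multiplicity. So the cost is at least the expected sum of $\log(q-p)-1$ along the path.

For $r\ge1$, cut the path into windows of $t=4r+4$ steps. If all gaps in a window are below $2^r$, it ends within $t2^r$ positions of its start. This has probability at most $2t2^r/2^t\le1/2$. The expected number of gaps of size at least $2^r$ is therefore at least $\frac12\lfloor \ell/(4r+4)\rfloor$. Summing over $r$ gives cost $\Omega(\ell\log\ell)$. ∎

## 4 Scaling up the Partitioning Method

The linear programs above have superpolynomial size. We replace them with a polynomial-time procedure that exploits the larger parts allowed by Algorithm 1. Fix $k\ge2$. Let $\omega_u=\sum_vc_{uv}$ and $\omega(S)=\sum_{u\in S}\omega_u$. Modes with $\omega_u=0$ become singletons.

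### 4.1 Equalizing Degrees

Random walks control $\omega(S)$, whereas we need to control $|S|$. We therefore first separate modes of very different degree.

Lemma 1(b), with $A=\varnothing$ and $Q=\gamma_u$, gives $\sum_{v\ne u}3^{-\delta(u,v)}\le2$. By Gibbs' inequality,
$$\sum_vc_{uv}\log\frac{\omega_u}{c_{uv}}\le\sum_vc_{uv}\big(1+\delta(u,v)\log3\big).$$
Also $|\log(\omega_u/\omega_v)|\le\log(\omega_u/c_{uv})+\log(\omega_v/c_{uv})$. With (2), this gives $\sum c_{uv}|\log(\omega_u/\omega_v)|=O(\mathrm{OPT})$.

Draw $\theta$ uniformly from $[0,1]$. Classify the modes by $\lfloor\theta+\log\omega_u/\log k\rfloor$ and delete the edges between classes, keeping the original values $\omega_u$. The expected deleted weight is $O(\mathrm{OPT}/\log k)$. It is also at most $C$, so it is $O(\sqrt{C\cdot\mathrm{OPT}/\log k})$. Within a class, degrees differ by a factor of at most $k$.

### 4.2 Peeling with Random Walks

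Let $R$ be the set of modes not yet assigned to a part. In this subsection, $\partial$ and all edge sums refer to the surviving edges inside $R$. Let $M$ be the walk that moves along such an edge from $u$ to $v$ with probability $c_{uv}/(2\omega_u)$ and otherwise stays put. The next lemma adapts the small-set technique of [17–19].

**Lemma 5.** *Let $\varepsilon=2\Gamma_k/\omega(R)$. For some $z\in R$ and $0\le i\le\log^2k$, a nonempty superlevel set $S$ of $M^i\mathbf 1_z$ satisfies $|S|\le30k^5$ and $\partial S\le6\sqrt\varepsilon\,\omega(S)$.*

*Proof.* If $\varepsilon>1$, any singleton works. Otherwise use the inner product $\langle f,g\rangle=\sum\omega_uf(u)g(u)$, with norm $\|\cdot\|_\omega$. The operator $M$ is self-adjoint with spectrum in $[0,1]$, and
$$\mathcal E(f):=\langle f,(1-M)f\rangle=\tfrac12\sum c_{uv}(f(u)-f(v))^2.$$

By Lemma 3, some partition with parts of size at most $k$ has cut at most $\Gamma_k$. Its restriction to $R$ has a part $S_0$ with $\partial S_0\le\varepsilon\,\omega(S_0)$. Jensen's inequality over the spectrum gives
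$$\|M^t\mathbf 1_{S_0}\|_\omega\ge(1-\varepsilon/2)^t\|\mathbf 1_{S_0}\|_\omega\ge e^{-\varepsilon t}\|\mathbf 1_{S_0}\|_\omega.$$
Take $t=\lceil\ln k/\varepsilon\rceil$. By the triangle inequality, some $z\in S_0$ has
$$\frac{\|M^t\mathbf 1_z\|_\omega}{\|\mathbf 1_z\|_\omega}\ge\frac{e^{-\varepsilon t}}k\ge\max\Big\{e^{-2\varepsilon t},\frac1{ek^2}\Big\}.$$
So for some $i<t$, the function $f=M^i\mathbf 1_z$ satisfies $\|Mf\|_\omega\ge e^{-2\varepsilon}\|f\|_\omega$. Since $\omega(R)\le C\le\mathrm{OPT}$, we have $\varepsilon\ge4/\log k$ and hence $i\le\log^2k$. Moreover,
$$\mathcal E(f)\le\|f\|_\omega^2-\|Mf\|_\omega^2\le4\varepsilon\|f\|_\omega^2,\qquad\|f\|_\omega^2\ge\frac{\omega_z}{e^2k^4},\qquad\sum_u\omega_uf(u)=\omega_z.$$

Put $\eta=1/(30k^4)$ and $g=\max(f-\eta,0)$. Then $\|g\|_\omega^2\ge\|f\|_\omega^2-2\eta\omega_z\ge\|f\|_\omega^2/2$, so $\mathcal E(g)\le\mathcal E(f)\le8\varepsilon\|g\|_\omega^2$. The support of $g$ has total degree at most $\omega_z/\eta$ and lies in the class of $z$. It therefore contains at most $30k^5$ modes.

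Finally, let $S_y=\{u:g(u)^2>y\}$. By Cauchy–Schwarz,
$$\int_0^\infty\!\partial S_y\,dy=\sum c_{uv}|g(u)^2-g(v)^2|\le2\sqrt{\mathcal E(g)}\,\|g\|_\omega\le6\sqrt\varepsilon\int_0^\infty\!\omega(S_y)\,dy.$$
Some nonempty $S_y$ has the required ratio. ∎

The procedure examines all superlevel sets of size at most $30k^5$, for all $z\in R$ and $i\le\log^2k$. It removes the one minimizing $\partial S/\omega(S)$ and repeats. It does not need to know $\mathrm{OPT}$.

### 4.3 Complexity Analysis

**Theorem 2.** *For every Hubbard-type Hamiltonian, an encoding of expected cost*
$$O\big(\sqrt{C\cdot\mathrm{OPT}\cdot\log N}\big)\le O\big(\sqrt{\log N}\big)\cdot\mathrm{OPT}$$
*can be computed in polynomial time.*

*Proof.* For each $k=k_i\le N$ there are at most $N$ rounds, each examining $O(N^2\log^2N)$ sets. The parts have size at most $30k^5\le k^{10}$. A round cuts weight at most
$$6\sqrt{2\Gamma_k}\,\frac{\omega(S)}{\sqrt{\omega(R)}}\le12\sqrt{2\Gamma_k}\,\Big(\sqrt{\omega(R)}-\sqrt{\omega(R\setminus S)}\Big).$$
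These bounds telescope to at most $12\sqrt{2\Gamma_kC}$. Including the edges deleted in Section 4.1, the expected cut of $\Pi_i$ is $O(\sqrt{C\cdot\mathrm{OPT}/2^i})$. Apply Lemma 4 with $\sum_{i<I}2^{i/2}=O(\sqrt{\log N})$. ∎

## 5 Evaluation

Our evaluation is analytical. For the SYK, electronic-structure and lattice Fermi–Hubbard models, we prove matching asymptotic upper and lower bounds.

### 5.1 SYK and Electronic Structure

The balanced ternary tree gives every quartic monomial weight at most $4\lceil\log_3(2N+1)\rceil$ [3]. For dense Hamiltonians, cancellations cannot improve the leading constant.

**Theorem 3.** *Let the quartic monomials have total multiplicity $C_4$ and largest multiplicity $C_4/m$. Then*
$$\mathrm{OPT}\ge C_4\Big(4\log_3N-O\big(\log\log N+\log(N^4/m)\big)\Big).$$

With unit multiplicities, $m$ is the number of quartic monomials. The balanced tree is therefore $(1+o(1))$-optimal for four-body SYK and for every electronic-structure Hamiltonian with $N^{4-o(1)}$ monomials.

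*Proof.* Fix an encoding. Let $w=4\log_3(2N)-y$ with $y\ge0$ and $w\ge1$. Call an ordered quadruple of Majoranas *light* if its product has weight at most $w$. Let $\rho$ be the fraction of light quadruples, and assume $\rho>0$.

Draw independent uniform quadruples $(P_i)$ and $(Q_i)$. By four applications of Cauchy–Schwarz, all 16 quadruples formed by choosing $P_i$ or $Q_i$ in each position are light with probability at least $\rho^{16}$. Fix $(Q_i)$ so that this probability over $(P_i)$ is still at least $\rho^{16}$. Then $(Q_i)$ is light. On this event $(P_i)$ is light too, and each $P_i$ lies in $U_i=\{P:d(P,Q_i)\le2w\}$.

Put $\varepsilon=3^{-y/5}$. Let $A$ consist of the support of $Q_1Q_2Q_3Q_4$ and all qubits on which more than $2N\varepsilon$ members of some $U_i$ differ from $Q_i$. Then $|A|\le9w/\varepsilon$. Let $F_i$ be the set of qubits outside $A$ on which $P_i$ differs from $Q_i$.

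The probability that every $P_i$ lies in $U_i$ and two of the $F_i$ intersect is at most $6\cdot2w\varepsilon$. If the $F_i$ are disjoint, nothing cancels outside $A$, so lightness requires $\sum_i|F_i|\le w$. Markov's inequality for $3^{-\sum|F_i|}$ and Lemma 1(b) give
$$\rho^{16}\le12w\varepsilon+3^w\Big(\frac{4|A|+2}{2N}\Big)^4=O\big(w^4\,3^{-y/5}\big).$$
Hence the monomials of weight at most $4\log_3(2N)-y$ carry a fraction $O\big((N^4/m)\,3^{-y/80}\log N\big)$ of $C_4$. This also holds when $w<1$, since no such monomial exists. Integrate the minimum of this bound and 1 over $y\ge0$. ∎

### 5.2 Fermi–Hubbard Lattices: Construction

Fix a dimension $D\ge2$ and a number $r$ of spin species. Constants may depend on both. Consider $N=rL^D$ modes on a cubic lattice, with open or periodic boundaries and unit multiplicities. Nearest-neighbor hopping amplitudes have nonzero real part, and density terms are on-site or nearest-neighbor.

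**Theorem 4.** *There is an explicit ancilla-free, vacuum-preserving encoding with total weight $O(N)$ in which every term has weight $O(\log N/\log\log N)$.*

Fold each periodic axis and interleave the species along the first axis. The modes then fill the box $[0,rL)\times[0,L)^{D-1}$. Every term is a product of $O(1)$ bilinears on equal or adjacent sites, and each bilinear is used $O(1)$ times. It suffices to bound (1) for these bilinears.

**Choosing the signs:** We use a nontransitive relation in place of a mode order. On each axis, *wall* $m$ lies between coordinates $m-1$ and $m$ and has *level* $\nu(m)$. For $x\ne x'$, let $\sigma(x,x')$ be the least level absent from the walls between $x$ and $x'$. Put $\sigma(x,x)=-1$.

For sites $u\ne v$, the *deciding axis* is the first axis $a$ that maximizes $\sigma(u_a,v_a)$. Put $v\in B(u)$ when $v_a<u_a$. The deciding axis is symmetric in $u,v$ and has $u_a\neq v_a$, so these sets are valid.

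The function $\sigma$ has two properties.

- **(P1)** If $\sigma(x,x')=i\ge0$, then $2^{i-2}<|x-x'|<2^{i+1}$. Any $2^{i+1}$ consecutive walls include level $i$. For $i\ge2$, walls of levels $i-1$ and $i-2$ are present and are at least $2^{i-2}$ apart.
- **(P2)** If moving one argument across a wall of level $j$ changes $\sigma$, then either the two values are $-1$ and one of $0,1$, or both lie in $[j,j+2]$. Adding that wall to a nonempty set changes the least absent level only if it was $j$. By (P1), the new distance is at most $2^{j+1}$, so the new value is at most $j+2$.

A *dyadic cube of level $i$* is a product of intervals $[b2^i,(b+1)2^i)$ with $b$ an integer, intersected with the box.

**Lemma 6.** *Let $u,u'$ be adjacent across a wall of level $j$. Then $B(u)\triangle B(u')$ is a disjoint union of $O(1)$ sites within distance $O(1)$ of $u$ and, if $j\ge3$, of $O(1)$ dyadic cubes of level $j-2$ within distance $O(2^j)$.*

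*Proof.* Let the step be along axis $a$, and take $v\ne u,u'$ in the symmetric difference. Axis $a$ must decide at least one of the pairs $(u,v)$ and $(u',v)$.

If $v_a\in\{u_a,u'_a\}$, all values of $\sigma$ for that pair are at most 1. By (P1), $v$ is within distance $O(1)$ of $u$.

Otherwise $v_a$ is on the same side of $u_a$ and $u'_a$, so $\sigma(u_a,v_a)\ne\sigma(u'_a,v_a)$. By (P2), both values lie in $[j,j+2]$. The values on the other axes are then at most $j+2$, so $v$ is within $2^{j+3}$ of $u$ on each axis. This settles $j\le2$.

For $j\ge3$, move $v$ inside its dyadic cube of level $j-2$. It crosses only walls of level at most $j-3$. By (P2), each value of $\sigma$ that is at least $j$ stays constant, and the others stay below $j$. Both pairs have maximum at least $j$, so their deciding axes do not change. On a deciding axis the two coordinates never meet, so the outcomes do not change either. The whole cube thus lies in $B(u)\triangle B(u')$. ∎

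**Choosing the regions:** Put $s=\lceil(\log\log N)/(4D)\rceil$ and $K=2^{sD}=O(\log^{1/4}N)$. Select the levels $0,1,\dots,sD$ and the larger multiples of $s$, stopping once one cube covers the box. There are $\ell=O(\log N/\log\log N)$ selected levels. The nonempty dyadic cubes at these levels are *blocks*. As distinct sets, they form a tree in which each inner block $J$ has $\mathrm{ch}(J)\in[2,K]$ children.

The *corner* of a block is its coordinatewise smallest site. For each inner block $J$, choose a child not containing the corner of $J$, and call that child's corner the *pivot* $p(J)$. If $J$ contains the pivot of a strict ancestor, that pivot is the corner of $J$. In particular, pivots are distinct.

Let $J^\circ$ be $J$ with any such ancestor's pivot removed. The regions are the nonempty sets $J^\circ$. There is one for each inner block and one for each non-pivot site, so there are $N$. For inner $J$,
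$$J^\circ=\{p(J)\}\ \sqcup\bigsqcup_{J'\text{ child of }J}(J')^\circ .$$
Every singleton is thus in their span, and the regions form a basis.

This identity gives $\|\{p(J)\}\|\le1+\mathrm{ch}(J)$, so every block has $\|J\|\le K+2$. It also gives an average bound. The $b$ blocks of a selected level have distinct corners, and their strict ancestors have at most $2b$ children in total. Summing over that level,
$$\sum_J\|J\|\le4b.\tag{3}$$

*Proof of Theorem 4.* A site lies in at most $\ell$ regions. A dyadic cube is a union of at most $K$ blocks of the largest selected level not above its own. By (1) and Lemma 6, every term has weight $O(\ell+K^2)=O(\log N/\log\log N)$.

For the total weight, sum (1) over adjacent pairs. The singleton terms contribute $O(N)$ by (3).

A region $J^\circ$ separates a pair only if $J$ does or the pair includes the corner of $J$. Corners contribute $O(N)$, since there are fewer than $2N$ blocks. At most $DN/2^j$ pairs cross walls of level $j$, and each is separated by at most $2(j+1)$ blocks. This also sums to $O(N)$.

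By Lemma 6, a cube of level $i$ is used by $O(2^{i(D-1)})$ pairs, and only levels with $2^i\le rL$ occur. By (3), the expansions of all cubes of level $i$ have total size $O(N/2^{iD})$ for $i\le sD$, and $O(KN/2^{iD})$ otherwise. The remaining term of (1) therefore contributes
$$O\Big(\sum_{i\le sD}\frac N{2^i}+\sum_{i>sD}\frac{KN}{2^i}\Big)=O(N).\qquad∎$$

### 5.3 Fermi–Hubbard Lattices: Optimality

The total weight is optimal up to a constant because there are $\Omega(N)$ terms. So is the largest weight.

**Theorem 5.** *Every encoding of this model on at most $N+L$ qubits has a term of weight $\Omega(\log N/\log\log N)$. Every ternary-tree encoding has a term of weight $\Omega(\log N)$.*

*Proof.* Ignore periodic bonds, and call the real hopping monomials *edge strings*. They join the Majoranas into $2r$ copies of the lattice. They are distinct, and each anticommutes with at most $4D$ others. Let $w$ be their largest weight.

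The edge strings span a space of dimension $2N-2r$ over $\mathbb F_2$. The strings commuting with all of them thus form a space of dimension at most $2L+2r$. Let $A$ be the union of the supports of its members of weight at most $w$. A basis for their span can be chosen among them, so $|A|\le(2L+2r)w$.

We claim that a qubit $j\notin A$ lies in the support of at most $\kappa=(4D+3w)^w$ edge strings. For a string $P$ of weight at most $w$ acting on $j$, let $e(P)$ count the edge strings that agree with $P$ on its support. If $\mathrm{wt}(P)=w$, then $e(P)\le1$. Otherwise choose an edge string $E$ anticommuting with $P$, which exists since $j\notin A$. Every counted string that commutes with $E$ must act on the support of $E$ outside the support of $P$. Thus
$$e(P)\le4D+3w\max_{P'}e(P'),$$
where $P'$ ranges over extensions of $P$ by one letter. Induction gives $e(P)\le(4D+3w)^{w-\mathrm{wt}(P)}$. Summing over the three letters on $j$ proves the claim.

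Suppose $\kappa<L$, and take an $L\times L$ plane of Majoranas in one copy. For $j\notin A$, the letter on qubit $j$ changes across at most $\kappa$ edges. Some row and some column are therefore constant, and all constant rows and columns carry one letter $Q_j$. A site with another letter lies in a nonconstant row and a nonconstant column, so there are at most $\kappa^2$ such sites.

Define $F$ as in Lemma 1 using these letters. At most $2L^2w$ qubits have a nonconstant letter on the plane. The graph joining sites whose sets $F$ intersect thus has average degree at most $2w\kappa^4$. By Turán's theorem and Lemma 1(a),
$$\frac{L^2}{2w\kappa^4+1}\le4|A|+2=O(Lw).$$
Since $w\le\kappa$, we get $\kappa=\Omega(L^{1/6})$, which also holds if $\kappa\ge L$. Hence $w\log(4D+3w)=\Omega(\log L)$, proving the first statement.

In a ternary-tree encoding, Majoranas are leaves, and a bilinear's weight counts the inner nodes on the path between its leaves. Some subtree holds between $1/4$ and $3/4$ of the plane's Majoranas. By the row and column argument, at least $L/2$ edges leave this set. So at least $L/8$ leaves lie within depth $w$ of the subtree's root, and $3^w\ge L/8$. ∎

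### 5.4 Scope and Scalability Discussion

These guarantees are asymptotic, and the constant $\alpha$ from our proof is large. We ran no experiments and do not claim to improve the numerical records of [1, 4–9] at their sizes. Sparse Hamiltonians with general quartic terms are not covered. As in [1], anticommutation is required on the whole register. Encodings valid only on a stabilizer code space, which reach constant weight using linearly many ancillas [2, 13], lie outside our lower bounds.

## 6 Related Works

**Fermion-to-Qubit Compilation:** The objective is that of Fermihedral [1]. HATT [4] builds a tree greedily, and Chiew et al. [5] optimize the mode order by quadratic assignment. Wider searches use Clifford annealing [6], subsystem descent [7], learned CNOT circuits [8] and AI agents [9]. We know of no sublogarithmic approximation guarantee for these methods. Yu et al. [6] ask when trees are optimal and exhibit a four-mode interaction for which they are not. Theorem 1 bounds the loss on all Hubbard-type inputs.

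**Lattice Encodings:** Both total and largest weight are optimized in [5, 8, 9]. Trees that follow the lattice geometry appear in [9], and linear total weight alone follows from Lemma 4 with dyadic partitions. The new part of Theorem 4 is the sublogarithmic largest weight. Its regions are a high-arity version of the Fenwick trees in [10]. Its sign rule draws on flux attachment [21] and multipole decompositions [22].

**Weight Lower Bounds:** Jiang et al. [3] prove that single Majoranas have average weight at least $\log_3(2N)$. Lemma 1 extends that kind of bound to uncounted qubits and arbitrary reference strings. Herasymenko et al. [11] show that some SYK terms must have growing weight, by a branching argument related to the one in Theorem 5. Guaita [12] proves obstructions to geometrically local exact encodings. Theorem 5 assumes no geometry on the qubits.

**Graph Partitioning:** We use coordinate sampling [14], min-wise hashing [15] and correlated rounding [16]. Finding small sparse cuts by random walks is due to [17–19]. The ordering objective in Lemma 4 is minimum logarithmic arrangement, studied in [20]. Our addition is Lemma 2, which connects these tools to arbitrary anticommuting families.

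## 7 Conclusion

Anticommutation forces every cheap encoding to contain good graph partitions. This gives Fermisect sublogarithmic approximation ratios for all Hubbard-type Hamiltonians. The underlying inequality also fixes the leading constant for dense four-body models and shows that our lattice encoding is optimal up to constants. We leave open whether a constant ratio is achievable in polynomial time, and whether sparse quartic Hamiltonians admit a sublogarithmic one.
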